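# A short compactness proof of large-scale $C^{1,\alpha}$ boundary regularity for random elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bella, Fischer, Josien and Raithel recently proved large-scale excess decay and a mean-value property, up to the boundary of a $C^{1,1}$ domain, for random elliptic operators. We derive their theorem from one compactness lemma and two linear recursions. The lemma allows arbitrary Dirichlet data and an arbitrary centre, so it treats the boundary layer, boundary points and interior points together. The proof uses no flattening of the boundary, no two-scale expansion and no weighted estimates. It also covers $C^{1,\alpha}$ domains, with a stationary minimal radius that is independent of the domain.

## 1. Introduction

### The theorem

Let $a$ be a random coefficient field on $\mathbb R^d$, $d\ge3$, satisfying the assumptions of [1]:

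- **(A1)** $|a\xi|\le|\xi|$ and $\xi\cdot a\xi\ge\lambda|\xi|^2$ for all $\xi\in\mathbb R^d$, where $\lambda>0$.
- **(A2)** The law of $a$ is invariant under translations.
- **(A3)** Every random variable $F$ satisfies $\operatorname{Var}F\le\mathbb E\int_{\mathbb R^d}|\partial_xF|^2dx$. Here $|\partial_xF|$ is the supremum of $\limsup_{h\to0}h^{-1}(F(a+hb)-F(a))$ over fields $b$ supported in $B_1(x)$ with $|b|\le1$.

The homogenized matrix $\bar a$, the corrector $\phi=(\phi_i)$ and the flux corrector $\sigma=(\sigma_i)$ satisfy
$$
\begin{gathered}
\nabla\cdot a(e_i+\nabla\phi_i)=0,\qquad a(e_i+\nabla\phi_i)=\bar ae_i+\nabla\cdot\sigma_i\quad\text{in }\mathbb R^d,\\
\xi\cdot\bar a\xi\ge\lambda|\xi|^2,\qquad|\bar a\xi|\le|\xi|/\lambda .
\end{gathered}\tag{1}
$$
Put $a^\varepsilon=a(\cdot/\varepsilon)$ and $(\phi^\varepsilon,\sigma^\varepsilon)=\varepsilon(\phi,\sigma)(\cdot/\varepsilon)$. We call $v$ *$a$-harmonic* if $\nabla\cdot a\nabla v=0$ weakly.

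The boundary layer $\theta^\varepsilon_i$ is the $a^\varepsilon$-harmonic function in a domain $\mathcal O$ with boundary values $\phi_i(\cdot/\varepsilon)$. In a half-space one also requires that the average of $|\nabla\theta_i^\varepsilon|^2$ over $\mathcal O\cap B_r$ tends to $0$ as $r\to\infty$.

**Theorem 1.** *Assume (A1)–(A3). There are $\nu=\nu(d,\lambda)>0$ and a stationary random field $X\ge1$ with $\mathbb E\exp(\nu X^\nu)\le2$ such that the following holds almost surely.*

*Let $\varepsilon>0$ and $0<\alpha<1$. Let $\mathcal O$ be a bounded $C^{1,\alpha}$ domain or a half-space. Let $x_0\in\overline{\mathcal O}$, write $D_r=\mathcal O\cap B_r(x_0)$, and let*
$$r^*(x_0):=\varepsilon X(x_0/\varepsilon)\le r\le R<\operatorname{diam}\mathcal O .$$
*If $u\in H^1(D_R)$ is $a^\varepsilon$-harmonic and vanishes on $\partial\mathcal O\cap B_R(x_0)$, then*
$$
\inf_{A\in\mathbb R^d}\frac1{|D_r|}\int_{D_r}\big|\nabla u-\nabla\big(A\cdot(x+\phi^\varepsilon-\varepsilon\theta^\varepsilon)\big)\big|^2\le C\Big(\frac rR\Big)^{2\alpha}\frac1{|D_R|}\int_{D_R}|\nabla u|^2,\tag{2}
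$$
$$
\frac1{|D_r|}\int_{D_r}|\nabla u|^2\le\frac C{|D_R|}\int_{D_R}|\nabla u|^2,\tag{3}
$$
*where $C=C(d,\lambda,\alpha,\mathcal O)$.*

This contains the main result of [1], Theorem 4 there. Indeed, a $C^{1,1}$ domain is admissible for every $\alpha\in(0,1)$, which is the range proved in [1]. Taking $\alpha=\frac12$ makes the constant in (3) independent of $\alpha$.

### Previous results

Avellaneda and Lin [2] proved boundary Lipschitz estimates for periodic coefficients by compactness. Large-scale Lipschitz estimates for random coefficients are due to Armstrong and Smart [3] and Armstrong and Mourrat [4]. Armstrong and Shen [5] proved boundary Lipschitz estimates for almost periodic coefficients.

Gloria, Neukamm and Otto [6] derived interior excess decay from the sublinearity of $(\phi,\sigma)$. Fischer and Raithel [7] did so in the half-space, by constructing adapted correctors and flux correctors inductively over scales. Wang and Xu [8] obtained large-scale boundary regularity estimates and annealed bounds for Dirichlet correctors in bounded domains.

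To my knowledge, the only previous proof of the full statement [1, Theorem 4] is the one in [1].

### What is new

The main contribution is the proof. It rests on Lemma 4, which compares an *arbitrary* $a$-harmonic function with the *whole-space* correctors. The boundary values enter only through an additive error. This changes the argument of [1] as follows.

| In [1] | Here |
|---|---|
| The boundary is flattened and all equations are transformed. | There is no change of variables. |
| Two two-scale expansions involving $\theta^\varepsilon$ are controlled by a weighted energy estimate based on Hardy's inequality. | One weak limit is identified. It does not involve $\theta^\varepsilon$. |
| The boundary layer obeys a quadratic recursion. In the half-space this is started by a massive approximation and a probabilistic argument. | The recursion is linear and starts from the energy estimate. |
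| Centres off the boundary require patching with the interior theory of [6]. | All centres are treated together. |

The statement also improves on [1]. The boundary need only be $C^{1,\alpha}$, and the term $r^2/c(\mathcal O)$ does not appear in (2). The radius $r^*$ is stationary under all shifts and depends on neither $\mathcal O$ nor $\alpha$. As with any compactness proof, the constant $C$ is not explicit.

Several ideas are borrowed.

- The compactness method, and the plan of estimating the boundary corrector before iterating with it, come from [2].
- Using the sublinearity of $(\phi,\sigma)$ as the only input comes from [6]. The exponent $\gamma/3$ below appears in [7].
- Allowing power growth in the boundary-layer recursion is also done in [1].
- Working with flatness scale by scale is in the spirit of [9].
- The weak limit is identified by the Murat–Tartar div–curl argument [10] and Minty's monotonicity trick.

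### Results quoted

Beyond basic Sobolev space theory we use two results. Both are also used in [1].

**(I) Whole-space corrector bounds.** Under (A1)–(A3) there are a deterministic $\bar a$ and fields $\phi,\sigma\in H^1_{\rm loc}$ with stationary gradients that satisfy (1) almost surely. Moreover, with $c$ ranging over constants,
$$Y_r(x):=\inf_c\Big(\frac1{|B_r|}\int_{B_r(x)}|(\phi,\sigma)-c|^2\Big)^{1/2}$$
satisfies $\mathbb E[Y_r(x)^p]^{1/p}\le Cp^C$ for all $r,p\ge1$, where $C=C(d,\lambda)$. See [11, Corollary 15], and [12, Theorem 2] for the version under a logarithmic Sobolev inequality. This statement involves no boundary.

**(II) Constant coefficients** (see [13, Chapter 4]). Let $H$ be an open half-space or $\mathbb R^d$. Suppose $w\in H^1(B_{1/2})$ is $\bar a$-harmonic in $H\cap B_{1/2}$ and vanishes outside $H$. Then $w$ is smooth on $\overline H\cap B_{1/4}$, and there
$$|\nabla w|+|\nabla^2w|\le C(d,\lambda)\|\nabla w\|_{L^2(B_{1/2})}.$$

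## 2. Reduction to a deterministic theorem

Translate so that $x_0=0$. Put $L=\operatorname{diam}\mathcal O\in(0,\infty]$ and
$$\|f\|_r=\Big(\frac1{|B_r|}\int_{D_r}|f|^2\Big)^{1/2}.$$
For $r<L$ the volumes $|D_r|$ and $|B_r|$ are comparable, uniformly in the centre. Clearly
$$\|f\|_r\le(R/r)^{d/2}\|f\|_R\qquad(r\le R).\tag{4}$$

Let $s$ be the signed distance to $\partial\mathcal O$, positive in $\mathcal O$. Let $n$ be the inner unit normal at a boundary point $p_0$ nearest to $0$. There is $M=M(\mathcal O,\alpha)$, independent of the centre, such that
$$|\nabla s-n|\le M(r/L)^\alpha\quad\text{a.e. in }B_r,\quad\text{whenever }B_r\not\subset\mathcal O,\tag{5}$$
$$|\{|s|\le h\}\cap B_{2r}|\le Mhr^{d-1}\qquad(0<h\le r).\tag{6}$$
To see (5), note that for a.e. $x$ the vector $\nabla s(x)$ is the inner normal at a boundary point $p$ nearest to $x$. If $x\in B_r\not\subset\mathcal O$, then $|p-p_0|\le2|x-p_0|\le4r$, and the normal is $\alpha$-Hölder continuous. In a half-space, (5) just says $\nabla s=n$. Inequality (6) holds because $\partial\mathcal O$ is covered by finitely many Lipschitz graphs.

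**Theorem 2.** *Let $d\ge2$, and let $\mathcal O$ and $\alpha$ be as in Theorem 1. Let a fixed field $a$ satisfy (A1), and let $\bar a$, $\phi\in H^1_{\rm loc}$ and $\sigma\in L^2_{\rm loc}$ satisfy (1). Assume that for some $\gamma\in(0,1]$ and $r_*\in(0,L)$,*
$$Y_r(0)\le r\,(r_*/r)^\gamma\qquad\text{for all }r\ge r_*.\tag{7}$$
*Put $\omega(r)=(r_*/r)^{\gamma/3}$. Then the following hold with $C=C(d,\lambda,\alpha,\gamma,M)$.*

*(a) There is $\theta=(\theta_i)$, $a$-harmonic in $\mathcal O$ and equal to $\phi$ on $\partial\mathcal O$, with*
$$\|\nabla\theta\|_r\le C\omega(r)\qquad(r_*\le r<L).$$

*(b) Put $\Phi_A=A\cdot(x+\phi-\theta)$. Let $r_*\le r\le R<L$, and let $u\in H^1(D_R)$ be $a$-harmonic and vanish on $\partial\mathcal O\cap B_R$. Then some $A\in\mathbb R^d$ satisfies*
$$|A|\le C\|\nabla u\|_R,\qquad\|\nabla(u-\Phi_A)\|_r\le C(r/R)^\alpha\|\nabla u\|_R .$$

*(c) For the same $u,r,R$ we have $\|\nabla u\|_r\le C\|\nabla u\|_R$.*

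**Proof of Theorem 1 from Theorem 2.** Define the stationary field
$$X(x)=1+2^{d+1}\sum_{j\ge0}2^{-j}\,Y_{2^j}(x)^2 .$$
By (I) and Minkowski's inequality, $\mathbb E[X^p]^{1/p}\le Cp^C$ for all $p\ge1$. Hence $\mathbb E\exp(\nu X^\nu)\le2$ for some $\nu>0$.

Given $r\ge1$, choose $j$ with $r\le2^j<2r$. Then $Y_r^2\le2^dY_{2^j}^2\le rX$. After rescaling, this is (7) for $(a^\varepsilon,\phi^\varepsilon,\sigma^\varepsilon)$ at the centre $x_0$, with $\gamma=\frac12$ and $r_*=\varepsilon X(x_0/\varepsilon)$.

It remains to check that $\theta=\varepsilon\theta^\varepsilon$. In a bounded domain this is uniqueness for the Dirichlet problem. In a half-space, (a) gives the required decay at infinity. The difference of two decaying solutions vanishes, by (c) with $R\to\infty$. Thus (b) and (c) give (2) and (3). ∎

The rest of the paper proves Theorem 2. Constants $C,C_0,C_1,C_2$ depend only on the *data* $d,\lambda,\alpha,\gamma,M$. We write $\psi=x+\phi$ and $\psi_A=A\cdot\psi$.

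## 3. Measuring boundary values

Let $Z_r$ be the space of functions in $H^1(D_r)$ that vanish on $\partial\mathcal O\cap B_r$. Extended by zero, they belong to $H^1(B_r)$. For $v\in H^1(D_r)$ put
$$[v]_r=\inf_{w\in Z_r}\|\nabla(v-w)\|_r .$$
This seminorm depends only on the values of $v$ on $\partial\mathcal O\cap B_r$. It vanishes on constants, and it vanishes identically if $B_r\subset\mathcal O$.

We use Caccioppoli's inequality in the following form. If $v$ is $a$-harmonic in an open set $U$, $v,w\in H^1(U)$, and $\eta$ is a Lipschitz cutoff with $\eta^2w\in H^1_0(U)$, then
$$\lambda\|\eta\nabla v\|_{L^2(U)}\le\|\eta\nabla(v-w)\|_{L^2(U)}+2\|w\nabla\eta\|_{L^2(U)}.\tag{8}$$
To prove it, test the equation with $\eta^2w$ and write $\nabla w=\nabla v-\nabla(v-w)$.

**Lemma 3.** *Let $r\ge r_*$, and let $c$ be the mean of $\phi$ on $B_{2r}$. Then $\|\nabla\psi\|_r\le C$. Moreover, there is $g\in H^1(\mathbb R^d;\mathbb R^d)$ with*
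$$g=\phi-c\ \text{ on }\partial\mathcal O\cap\overline{B_r},\qquad|g|\le|\phi-c|,\qquad r^{-d}\int_{\mathbb R^d}|\nabla g|^2\le C\omega(r)^2 .$$
*In particular, $[\phi_i]_r\le C\omega(r)$.*

*Proof.* Write $\omega=\omega(r)\le1$. Let $\eta$ be Lipschitz and supported in $\overline{B_{2r}}$. Apply (8) in $B_{3r}$ with $v=x_i+\phi_i$ and $w=\phi_i-c_i$. Together with the product rule and (7), this gives
$$\int|\eta\nabla\psi|^2+\int|\nabla(\eta(\phi-c))|^2\le C\int\eta^2+C\|\nabla\eta\|_\infty^2\,r^{d+2}\omega^6 .$$
A standard cutoff for $B_r$ in $B_{2r}$ gives the first claim.

For the second, take
$$h=r\omega^2,\qquad\eta=\big(1-h^{-1}\operatorname{dist}(\cdot,\partial\mathcal O\cap\overline{B_r})\big)_+,\qquad g=\eta(\phi-c),$$
with $\eta=0$ if $\partial\mathcal O\cap\overline{B_r}$ is empty. By (6), the right-hand side above is at most $Chr^{d-1}+Ch^{-2}r^{d+2}\omega^6\le Cr^d\omega^2$. ∎

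## 4. The compactness lemma

**Lemma 4.** *There is $C_0$, depending only on the data, with the following property. For each $\tau\in(0,\frac18)$ there is $K\ge1/\tau$, depending only on $\tau$ and the data, such that if $Kr_*\le r\le L/K$ and $v\in H^1(D_r)$ is $a$-harmonic, then some $A\in\mathbb R^d$ satisfies*
$$\|\nabla(v-\psi_A)\|_{\tau r}\le C_0\tau\|\nabla v\|_r+K[v]_r,\tag{9}$$
$$|A|\le C_0\|\nabla v\|_r,\qquad\text{and}\qquad A\in\mathbb Rn\ \text{ if }B_{\tau r}\not\subset\mathcal O.\tag{10}$$

*Proof.* The constants $C$ in this proof do not depend on $\tau$, and we take $C_0$ larger than all of them.

Fix $\tau$ and suppose that the assertion fails for every large integer $K=k$. We obtain counterexamples $\mathcal O_k,a_k,\bar a_k,\phi^k,\sigma^k,v_k$ with the same data. The hypotheses, including (5) and (6), are invariant under rotations and dilations. So we may assume that $r=1$, that $n$ does not depend on $k$, and that $\|\nabla v_k\|_1=1$. Norms and spaces $Z$ now refer to $\mathcal O_k$, and we pass to subsequences freely.

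Subtract from $(\phi^k,\sigma^k)$ its mean on $B_2$, and let $g^k$ be given by Lemma 3 with $r=1$. Since $r_*\le1/k$, (7) and Lemma 3 give
$$(\phi^k,\sigma^k,g^k)\to0\ \text{ in }L^2(B_2),\qquad\|\nabla g^k\|_1\to0,\qquad\|\nabla\psi^k\|_1\le C.\tag{11}$$
Since (9) fails for $A=0$, (4) gives $k[v_k]_1\le\tau^{-d/2}$. Hence there are $w_k\in Z_1$, which we extend by zero, with
$$\|\nabla(v_k-w_k)\|_1\to0.\tag{12}$$

*Step 1: a limit exists.* We may assume that $\bar a_k\to\bar a$ and $s_k(0)\to t\in[0,\infty]$. Put $H=\{x:t+n\cdot x>0\}$ and $U=H\cap B_{1/2}$.

- If $t>\frac12$, then $B_{1/2}\subset\mathcal O_k$ for large $k$. We subtract from $w_k$ its mean on $B_{1/2}$.
- If $t\le\frac12$, then (5) and $L_k\ge k$ give $s_k\to t+n\cdot x$ in $W^{1,\infty}(B_1)$. So for large $k$, $w_k$ vanishes on $B_1\cap\{n\cdot x<-\frac34\}$.

In both cases $w_k\in Z_{1/2}$, and Poincaré's inequality bounds $w_k$ in $H^1(B_{1/2})$. Thus $w_k\to w$ weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/2})$. The limit vanishes outside $H$ and satisfies $\|\nabla w\|_{L^2(B_{1/2})}\le C$. Every compact subset of $U$ lies in $\mathcal O_k$ for large $k$.

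*Step 2: $w$ is $\bar a$-harmonic in $U$.* Let $q$ be a weak limit of $a_k\nabla v_k$ in $L^2_{\rm loc}(U)$. It is divergence-free. Fix $\xi\in\mathbb R^d$. By (1) and (11), the divergence-free fields
$$F_k=a_k\nabla(v_k-\psi^k_\xi)$$
converge weakly in $L^2_{\rm loc}(U)$ to $F=q-\bar a\xi$. For $0\le\eta\in C_c^\infty(U)$, ellipticity and (12) give
$$0\le\int\eta\,F_k\cdot\nabla(v_k-\psi_\xi^k)=-\int(w_k-\psi^k_\xi)\,F_k\cdot\nabla\eta+o(1).$$
Since $w_k-\psi^k_\xi\to w-\xi\cdot x$ strongly in $L^2$, the right-hand side tends to
$$-\int(w-\xi\cdot x)\,F\cdot\nabla\eta=\int\eta\,F\cdot(\nabla w-\xi).$$
So at almost every $x\in U$ we have $(q-\bar a\xi)\cdot(\nabla w-\xi)\ge0$ for all rational $\xi$, and hence for all $\xi$. Take $\xi=\nabla w(x)-he$ with $e\in\mathbb R^d$, divide by $h$, and let $h\downarrow0$. This gives $(q-\bar a\nabla w)\cdot e\ge0$ for every $e$. Hence $\bar a\nabla w=q$, which is divergence-free.

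*Step 3: Taylor expansion.* By (II), $|\nabla w|+|\nabla^2w|\le C$ on the convex set $\overline H\cap B_{1/4}$.

- If $t>2\tau$, then $B_{2\tau}\subset\mathcal O_k$ for large $k$. Put $A=\nabla w(0)$ and $\ell_k=w(0)+A\cdot x$.
- If $t\le2\tau$, put $A=\nabla w(-tn)$. Since $w=0$ on $\partial H$, we have $A=\mu n$ for some $\mu\in\mathbb R$. Put $\ell_k=\mu(s_k)_+$. It converges uniformly on $B_1$ to $\mu(t+n\cdot x)_+$.

In both cases, for large $k$, the vector $A$ satisfies (10) and $\ell_k\in Z_{2\tau}$. Step 1 and Taylor's theorem, at $0$ or at $-tn$ respectively, give
$$\|\nabla\ell_k-A\|_{2\tau}\to0,\qquad\limsup_k\|w_k-\ell_k\|_{2\tau}\le C\tau^2.\tag{13}$$

Now put $z_k=w_k-\ell_k-A\cdot(\phi^k-g^k)\in Z_{2\tau}$. Then
$$\nabla(v_k-\psi^k_A-z_k)=\nabla(v_k-w_k)+(\nabla\ell_k-A)-\nabla(A\cdot g^k).$$
By (11)–(13), this tends to $0$ in $\|\cdot\|_{2\tau}$, and $\limsup_k\|z_k\|_{2\tau}\le C\tau^2$. Apply (8) to the pair $v_k-\psi_A^k$, $z_k$, with a cutoff for $B_\tau$ in $B_{2\tau}$. We obtain
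$$\limsup_k\|\nabla(v_k-\psi^k_A)\|_\tau\le C\tau<C_0\tau .$$
So (9) and (10) hold for large $k$, a contradiction. ∎

## 5. Proof of Theorem 2

### (a) The boundary layer

Let $N\in[r_*,L]$ be finite, and take $c$ and $g$ from Lemma 3 at radius $N$. Apply the Lax–Milgram theorem in the completion of $C_c^\infty(\mathcal O)$ under $\|\nabla\cdot\|_{L^2}$. It gives an $a$-harmonic $\theta^N$ in $\mathcal O$ with boundary values $c+g$ and $\|\nabla\theta^N\|_{L^2(\mathcal O)}\le C\|\nabla g\|_{L^2}$.

Let $v=\theta^N_i$. Since $v=\phi_i$ on $\partial\mathcal O\cap\overline{B_N}$, Lemma 3 gives
$$\|\nabla v\|_N\le C\omega(N),\qquad[v]_r=[\phi_i]_r\le C\omega(r)\quad(r_*\le r\le N).$$

Suppose that $r\le N$ and $Kr_*\le r\le L/K$. Then $\tau r\ge r_*$, so $\|\nabla\psi_A\|_{\tau r}\le C|A|$ by Lemma 3. Lemma 4 and the triangle inequality yield
$$\|\nabla v\|_{\tau r}\le C_1\|\nabla v\|_r+CK\omega(r),$$
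where **$C_1$ does not depend on $\tau$**. Fix $\tau$ with $C_1\tau^{\gamma/3}\le\frac12$. This also fixes $K$. The function $f(r)=\|\nabla v\|_r/\omega(r)$ then satisfies
$$f(\tau r)\le\tfrac12f(r)+CK.$$

Iterate along the radii $\tau^jN\ge r_*$, starting from $f(N)\le C$. Only a bounded number of these radii lie outside $[Kr_*,L/K]$. For those steps, and for intermediate radii, use (4). We conclude that
$$\|\nabla\theta^N\|_r\le C\omega(r)\qquad(r_*\le r\le N),\tag{14}$$
uniformly in $N$.

If $\mathcal O$ is bounded, then $\partial\mathcal O\subset\overline{B_L}$, and we take $\theta=\theta^L$.

If $\mathcal O$ is a half-space, let $N\to\infty$. For each fixed large $r$, the functions $\theta_i^N-\phi_i\in Z_r$, $N\geq r$, are bounded in $H^1(D_r)$, by (14) and Poincaré's inequality. A diagonal subsequence of $\theta^N$ therefore converges weakly in every $H^1(D_r)$. Its limit $\theta$ has all the required properties. ∎

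### (b) Excess decay

Choose a new $\tau\in(0,\frac18)$ with $2C_0\tau\le\frac12\tau^\alpha$, and take the corresponding $K$ from Lemma 4. Put $C_2=C_0/(1-\tau^\alpha)$. Using (a), choose $\Lambda\ge K$, depending only on the data, so that
$$\|\nabla\theta\|_\rho\le\tau\quad(\Lambda r_*\le\rho<L),\qquad KMC_2\Lambda^{-\alpha}\le\tfrac12\tau^\alpha.\tag{15}$$

By (4), it suffices to treat the case $R\le L/\Lambda$ and $r=\tau^mR\ge\Lambda r_*$ with an integer $m\ge0$. Indeed, if $R/r\le\Lambda^2$ we can take $A=0$. Otherwise we replace $R$ by $R/\Lambda$, and $r$ by the radius $\tau^mR/\Lambda$ that lies in $[\Lambda r,\Lambda r/\tau)$.

Put $r_j=\tau^jR$ and $A_0=0$. Given $A_j$, define
$$u_j=u-\Phi_{A_j},\qquad E_j=\|\nabla u_j\|_{r_j}.$$
For $j<m$, let $\xi_j$ be the vector given by Lemma 4 for $u_j$ at radius $r_j$, and put $A_{j+1}=A_j+\xi_j$. We claim that
$$[u_j]_{r_j}\le M(r_j/L)^\alpha|A_j|.\tag{16}$$
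If $B_{r_j}\subset\mathcal O$, the left-hand side is zero. Otherwise none of $B_{r_1},\dots,B_{r_j}$ is contained in $\mathcal O$, so (10) gives $A_j=\mu n$ for some $\mu$. On $\partial\mathcal O\cap B_{r_j}$ we then have
$$u_j=-\mu\,n\cdot x=\mu(s-n\cdot x),$$
and (16) follows from (5).

Since $u_{j+1}=(u_j-\psi_{\xi_j})+\xi_j\cdot\theta$, the bounds (9), (10), (15) and (16) give
$$E_{j+1}\le2C_0\tau E_j+KM\Lambda^{-\alpha}\tau^{\alpha j}|A_j|,\qquad|A_{j+1}|\le|A_j|+C_0E_j .$$
Suppose that $E_i\le\tau^{\alpha i}E_0$ for all $i\le j$. The second inequality gives $|A_j|\le C_2E_0$. The first then gives
$$E_{j+1}\le\tfrac12\tau^{\alpha(j+1)}E_0+\tfrac12\tau^{\alpha(j+1)}E_0=\tau^{\alpha(j+1)}E_0 .$$
By induction, $E_m\le(r/R)^\alpha E_0$ and $|A_m|\le C_2E_0$. Since $E_0=\|\nabla u\|_R$, we can take $A=A_m$. ∎

### (c) The mean-value property

With $A$ from (b), Lemma 3 and (a) give
$$\|\nabla u\|_r\le\|\nabla(u-\Phi_A)\|_r+|A|\big(\|\nabla\psi\|_r+\|\nabla\theta\|_r\big)\le C\|\nabla u\|_R .$$
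This completes the proofs of Theorems 2 and 1. ∎

## 6. Remarks

**Systems.** We used neither symmetry of $a$ nor a maximum principle. The proof applies to systems satisfying (A1). The slopes $A,\xi$ become matrices, $\mu$ becomes a vector, and $A=\mu n$ is read as $A=\mu\otimes n$.

**Dimension two and other ensembles.** Theorem 2 holds for $d\ge2$ and needs only some algebraic rate of sublinearity. The series defining $X$ still converges if the bound in (I) carries a power of $\log(2+r)$, as it does for $d=2$. Whenever that weaker bound holds, Theorem 1 follows with no logarithmic loss in (2) or (3).
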